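\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,framed}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title{Exact simulation of first-passage times\\ at a cost linear in the range of the diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an exact sampler for the first-passage time of a one-dimensional diffusion which needs no sign condition and no global bound on the drift. It is exact for every locally bounded measurable drift, given local bounds and pointwise access to a primitive. For locally Lipschitz drifts, its expected cost is at most an absolute constant times the expected number of spatial cells visited by the path, however long the path stays in them. For the Ornstein--Uhlenbeck process and a level $L$ the cost is $O(L^2)$, while the mean passage time is of order $e^{L^2}/L$. We prove that the linear bound is optimal in the worst case, and that no sampler using local information has finite expected cost for all drifts. Passage times that may be infinite are covered when the tail of the scale function is available.
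\end{abstract}

\section*{Introduction}
In many models an event is triggered when a diffusion reaches a threshold: a neuron fires, a firm defaults, a molecule leaves a potential well. After the Lamperti transform, the problem is to simulate
\begin{equation}\label{eq:sde}
\tau_L:=\inf\{t\ge0:\ X_t=L\},\qquad \dint X_t=b(X_t)\,\dint t+\dint B_t,\quad X_0=x<L.
\end{equation}
A simulation is \emph{exact} if it stops almost surely and its outcome has the law of $\tau_L$.

Herrmann and Zucca \cite{HZ19} adapted the Girsanov rejection method of Beskos and Roberts \cite{BR} to this problem. Their main theorem requires that $b$ be $\mathcal C^1$, that $\tau_L<\infty$ a.s., and that
\begin{equation}\label{eq:HZ}
0\le\gamma:=\tfrac12(b^2+b')\le\kappa\quad\text{on }]-\infty,L].
\end{equation}
With space splitting, the number of iterations is then linear in $L-x$. If $\gamma$ takes negative values they sample $\tau_L$ given $\tau_L\le t_0$, and if $\gamma$ is unbounded they obtain an approximation. Their hypotheses force $b\ge0$ (see Section~\ref{sec:ex}), so the path never has to climb a potential barrier. The method has been extended to jump diffusions \cite{HM} and to moving thresholds \cite{KDB}.

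Condition \eqref{eq:HZ} can be avoided by localization. Exit problems from bounded intervals or space-time boxes can be simulated exactly for any smooth drift \cite{CH,HZ20,HZ22}, and chaining them produces $\tau_L$ whenever it is finite. Paths with a discontinuous drift are treated in \cite{PRT}. These methods follow the process in time: with boxes of a given duration, the number of boxes is at least proportional to $\tau_L$. The mean cost is therefore exponential in the height of a barrier, and infinite for null recurrent diffusions. Recently Blanchet, Jin and Liu \cite{BJL} sampled skeletons of multivariate diffusions at a cost linear in the time horizon, and proved this optimal for their problem.

We show that the cost of sampling $\tau_L$ is governed by space rather than time. Cut $]-\infty,L]$ into cells on which the drift is of order one after rescaling, and let $N$ be the number of cells visited before $\tau_L$. We construct an exact sampler (Theorem~\ref{thm:exact}) whose total work $\mathcal W$ satisfies
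\[
\E[\mathcal W]\le C\,\E[N]
\]
with an absolute constant $C$ (Theorem~\ref{thm:cost}). This is sharp in the worst case, already within the class \eqref{eq:HZ} (Theorem~\ref{thm:lower}). The sampler repeats two operations until $L$ is reached:
\begin{align*}
&\text{Step 1. Choose a large random interval; draw the exit point and the range of the path.}\\
&\text{Step 2. Draw the exit time given this range.}
\end{align*}
It combines the walk on intervals of \cite{CH,HZ22} with two classical tools.
\begin{itemize}
\item Williams' decomposition at an extremum \cite{Wi} and the eigenvalue expansions of Kent \cite{Ke80,Ke82} express the conditional exit time as a series of exponential variables.
\item Devroye's series method \cite{De} turns approximations of a density with guaranteed errors into exact samples. We obtain such approximations by the trapezoidal rule on a deformed inversion contour \cite{TW}.
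\end{itemize}
The new point is that the exit time, conditioned on the range, has a single time scale on average over the random endpoints, whatever the drift. One step then costs no more than reading the cells that it covers.

Some limitations should be stated. We evaluate a primitive of $b$, as in \cite{BR,HZ20}, whereas \cite{HZ19} evaluates only $\gamma$. For merely measurable drifts we prove exactness but no cost bound. The constants are not optimized, and the algorithm has not been implemented.

Section~\ref{sec:algo} describes the algorithm and proves that it is exact. Section~\ref{sec:eff} bounds its cost from above, and the cost of every other algorithm from below. Section~\ref{sec:inf} treats the case $\PP(\tau_L=\infty)>0$, and Section~\ref{sec:ex} gives examples.

\section{A walk on intervals for the first-passage time}\label{sec:algo}
Let $b$ be measurable and locally bounded on $]-\infty,L]$. Then \eqref{eq:sde} has a unique weak solution up to $\tau_L$ or explosion, and we set $\tau_L=\infty$ if $L$ is never reached. Define the potential, the scale measure and the speed measure by
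\[
\beta(y)=\int_L^y b,\qquad s(\dint y)=e^{-2\beta(y)}\dint y,\qquad m(\dint y)=2e^{2\beta(y)}\dint y.
\]
We write $s(\ell,r)$ and $m(\ell,r)$ for the measures of $]\ell,r[$, and $S(y)=s(y,L)$. The letter $C$ denotes absolute constants, and $u\asymp v$ means $u/C\le v\le Cu$. The constant $\kappa$ of \eqref{eq:HZ} is replaced by the following local information.

\begin{assumption}\label{A1}
We are given points $L=y_0>y_1>\dots$ tending to $-\infty$, with $y_1\ge x$. The cells $I_j=[y_j,y_{j-1}]$ have lengths $h_j$ with $\frac12\le h_{j+1}/h_j\le2$, and $|b|\le1/h_j$ inside $I_j$.
\end{assumption}
\begin{assumption}\label{A2}
Inside $I_j$, the drift is Lipschitz with constant $1/h_j^2$.
\end{assumption}
\begin{assumption}\label{A3}
$S(-\infty)=\infty$, or equivalently $\tau_L<\infty$ a.s.
\end{assumption}
Assumption~\ref{A2} is used only for the cost. Assumption~\ref{A3} is removed in Section~\ref{sec:inf}.

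\begin{rem}\label{rem:H}
Let $H>0$ be $\frac14$-Lipschitz, with $H(L)\le L-x$, $|b|\le1/H$ and $|b'|\le1/H^2$. The grid $y_j=y_{j-1}-H(y_{j-1})/2$ satisfies Assumptions \ref{A1} and \ref{A2}, because $\frac74h_j\le H\le\frac94h_j$ on $I_j$. Every locally Lipschitz drift admits such an $H$: take $H(y)=\inf_z\{1/K(z)+|y-z|/4\}$, where $K$ is locally bounded and dominates $|b|$, $|b'|^{1/2}$ and $1/(L-x)$. Dropping $b'$, every locally bounded drift admits a grid satisfying Assumption~\ref{A1}.
\end{rem}

We use exact real arithmetic, as in \cite{De,BJL}. Each arithmetic operation, comparison, elementary function, uniform variable, access to a grid point and evaluation of $\beta$ costs one unit.

\subsection{Spectral description of an exit problem}
For a bounded interval $J=]\ell,r[$, let $\lambda_1(J)<\lambda_2(J)<\dots$ be the Dirichlet eigenvalues of $-\frac{\dint}{\dint m}\frac{\dint}{\dint s}$. Let $\psi_\ell$ solve $\frac{\dint}{\dint m}\frac{\dint}{\dint s}\psi=\lambda\psi$ with $\psi(\ell)=0$ and $\frac{\dint\psi}{\dint s}(\ell)=1$. We use standard Sturm--Liouville theory \cite{KK,Ke80}. The $k$-th eigenfunction has $k$ nodal intervals, and
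\begin{equation}\label{eq:D}
\psi_\ell(r)=s(\ell,r)D_J(\lambda),\qquad D_J(\lambda):=\prod_{k\ge1}\Big(1+\frac{\lambda}{\lambda_k(J)}\Big).
\end{equation}
The eigenvalues are the min-max values of $\int u'^2e^{2\beta}/(2\int u^2e^{2\beta})$. Hence they increase when $J$ shrinks, and
\begin{equation}\label{eq:minmax}
\text{changing $\beta$ by at most $\eta$ on $J$ multiplies each $\lambda_k(J)$ by a factor in $[e^{-4\eta},e^{4\eta}]$.}
\end{equation}
Let $\beta_M$ be the piecewise linear interpolation of $\beta$ obtained by cutting each cell into $M$ equal parts. Then
\begin{equation}\label{eq:interp}
|\beta-\beta_M|\le\frac1{2M},\qquad\text{and}\qquad|\beta-\beta_M|\le\frac1{8M^2}\ \text{ under Assumption \ref{A2}.}
\end{equation}
A tilde marks the objects associated with $\tilde\beta=\beta_1$. The measures $\tilde s,\tilde m$ are explicit, and their densities are within a factor $e$ of those of $s,m$. Since $\beta$ varies by at most $1$ on a cell, $s(I_{j+1})\asymp s(I_j)$.

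Start $X$ at $y\in]\ell_0,r_0[$ and let $T$ be its exit time from this interval. Let $J=]\min_{[0,T]}X,\max_{[0,T]}X[$ be its \emph{range}, and let $J'\subset J$ be the interval between $y$ and $X_T$. Note that $J$ determines $X_T$ and $J'$.

\begin{prop}\label{prop:step}
\begin{enumerate}
\item For $\ell_0<\ell<y$,
\[
\PP\Big(X_T=r_0,\ \min_{[0,T]}X\in\dint\ell\Big)=\frac{s(y,r_0)}{s(\ell,r_0)^2}\,s(\dint\ell),
\]
and symmetrically for an exit at $\ell_0$.
\item $\E[e^{-\lambda T}\mid J]=D_{J'}(\lambda)/D_J(\lambda)^2$ for $\lambda\ge0$.
\item Draw independent points $Z_1,Z_2,\dots$ from the normalized restriction of $s$ to $]\ell_0,r_0[$, until $Z_{k+1}$ is the first to fall on the other side of $y$ from $Z_1$. Let $Z$ be the closest to $y$ among $Z_1,\dots,Z_k$. The interval equal to $]Z,r_0[$ if $Z<y$, and to $]\ell_0,Z[$ otherwise, has the law of $J$.
\end{enumerate}
\end{prop}
\begin{proof}
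For $\ell<y<r$ we have the classical formulas
\[
\E_y[e^{-\lambda\tau_r};\tau_r<\tau_\ell]=\frac{\psi_\ell(y)}{\psi_\ell(r)},\qquad
\E_y[e^{-\lambda\tau_\ell};\tau_\ell<\tau_r]=\frac{\psi_y(r)}{\psi_\ell(r)}.
\]
In the second, $y\mapsto\psi_y(r)$ is a solution vanishing at $r$, by constancy of the Wronskian. The strong Markov property at $\tau_\ell$ gives
\[
\E_y\Big[e^{-\lambda T};X_T=r_0,\ \ell-\varepsilon<\min_{[0,T]}X\le\ell\Big]=\frac{\psi_y(r_0)}{\psi_\ell(r_0)}\,\frac{\psi_{\ell-\varepsilon}(\ell)}{\psi_{\ell-\varepsilon}(r_0)}.
\]
As $\varepsilon\to0$, $\psi_{\ell-\varepsilon}(\ell)\sim s(\ell-\varepsilon,\ell)$ uniformly in $\ell$. So this measure in $\ell$ equals $\psi_y(r_0)\psi_\ell(r_0)^{-2}s(\dint\ell)$, and \eqref{eq:D} yields the first two claims. For the third, if $\ell<y$,
\[
\PP(Z\le\ell)=\sum_{k\ge1}\Big(\frac{s(\ell_0,\ell)}{s(\ell_0,r_0)}\Big)^k\frac{s(y,r_0)}{s(\ell_0,r_0)}
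=\frac{s(y,r_0)}{s(\ell,r_0)}-\frac{s(y,r_0)}{s(\ell_0,r_0)},
\]
which is the integral of the density in the first claim. The other side is symmetric.
\end{proof}
Each $Z_i$ is obtained by proposing a point from $\tilde s$ and accepting it with probability $e^{-2(\beta-\tilde\beta)-1}\in[e^{-2},1]$.

\subsection{Sampling the exit time given the range}
We call $(\Theta,\Lambda)$ a \emph{gauge} for $J$ if
\[
\Theta\lambda_k(J)\ge k^2\quad\text{for all }k\ge1,\qquad \Theta\lambda_1(J)\le\Lambda.
\]
Fix $J$, $J'$ and a gauge, and let $f$ be the conditional density of $T/\Theta$. Its Laplace transform is $\varphi(\lambda)=D_{J'}(\lambda/\Theta)/D_J(\lambda/\Theta)^2$. Let $\varphi_M$ be the same function for the potential $\beta_M$.

If $J$ meets $\nu$ cells, one complex value of $\varphi_M$ costs at most $C\nu M$. Indeed the drift $\beta_M'$ is piecewise constant, so the solution in \eqref{eq:D} is given by a product of exponentials of $2\times2$ matrices. Define
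\begin{gather*}
\omega(v)=-v^2+i(v^3+v),\\
\hat f_{M,K}(t)=\re\ \frac1{2\pi iK}\sum_{|j|\le\lceil K^{3/2}t^{-1/2}\rceil}e^{t\omega(j/K)}\,\varphi_M(\omega(j/K))\,\omega'(j/K).
\end{gather*}

\begin{prop}\label{prop:dens}
We have $f(t)\le8\Lambda e^{-t/2}$. Moreover there is an absolute constant $C_0\ge2$ such that, if $K\ge1$, $\delta\le\frac12$ and $|\beta-\beta_M|\le\delta/4$ on $J$, then for all $t>0$
\begin{equation}\label{eq:err}
|\hat f_{M,K}(t)-f(t)|\le C_0\Lambda\Big\{\delta(1+t^{-3/4})+t^{-1/2}e^{t/5-K}\Big\}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: the envelope.} Write $\lambda_k=\Theta\lambda_k(J)$ and $\mu_k=\Theta\lambda_k(J')\ge\lambda_k$. Then
\begin{equation}\label{eq:prod}
\varphi(\lambda)=\prod_{k\ge1}\frac{1+\lambda/\mu_k}{(1+\lambda/\lambda_k)^2}
=\prod_{k\ge1}\frac1{1+\lambda/\lambda_k}\Big(\frac{\lambda_k}{\mu_k}+\frac{1-\lambda_k/\mu_k}{1+\lambda/\lambda_k}\Big).
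\end{equation}
So $f$ is the density of $\sum_k(E_k+\epsilon_kE'_k)/\lambda_k$, with independent standard exponential variables $E_k,E_k'$ and Bernoulli variables $\epsilon_k$. Write this sum as $E_1/\lambda_1+R$. Since $\lambda_k\ge k^2$,
\[
f(t)=\E[\lambda_1e^{-\lambda_1(t-R)};R<t]\le\Lambda e^{-t/2}\,\E[e^{R/2}]
\le\Lambda e^{-t/2}\prod_{k\ge1}\Big(1-\frac1{2k^2}\Big)^{-2}.
\]
The product equals $\pi^2/(2\sin^2(\pi/\sqrt2))<8$.

\emph{Step 2: a bound in the complex plane.} Put $p=\max(0,-\re\lambda)$ and
\[
\mathcal R=\Big\{\lambda\in\mathbb C:\ p\le\tfrac15+6\min\big(|\im\lambda|^2,|\im\lambda|^{2/3}\big)\Big\}.
\]
In $\mathcal R$ we have $p\le0.26$ if $|\im\lambda|\le\frac1{10}$, and $p\le8|\im\lambda|$ otherwise. Hence
\begin{equation}\label{eq:R}
|\lambda+u|\ge(|\lambda|+u)/C\qquad\text{for }\lambda\in\mathcal R,\ u\ge\tfrac12.
\end{equation}
Also $p^{3/2}\le C|\lambda|$ in $\mathcal R$, as one sees by treating $p\le1$ and $p>1$ separately. We claim that every product \eqref{eq:prod} with
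\begin{equation}\label{eq:adm}
\mu_k\ge\lambda_k\ge k^2/2,\qquad\lambda_1\le2\Lambda
\end{equation}
satisfies
\begin{equation}\label{eq:bound}
|\varphi(\lambda)|\le C\Lambda/(1+|\lambda|)\quad\text{on }\mathcal R.
\end{equation}
The second form of \eqref{eq:prod} gives
\[
|\varphi(\lambda)|\le|1+\lambda/\lambda_1|^{-1}\prod_k\max(1,|1+\lambda/\lambda_k|^{-1})^2.
\]
The first factor is at most $C\Lambda/(1+|\lambda|)$ by \eqref{eq:R}. If $p=0$ the product equals $1$. Otherwise, $|1+\lambda/u|\ge1$ for $u\le u_0:=|\lambda|^2/(2p)$. For all $u\ge\frac12$ we have $|1+\lambda/u|\ge\max(1/C,1-p/u)$, and so $-\log|1+\lambda/u|\le Cp/u$. The logarithm of the product is therefore at most
\[
Cp\sum_{k:\lambda_k>u_0}\frac1{\lambda_k}\le Cp\sum_{k\ge1}\min\Big(\frac2{k^2},\frac1{u_0}\Big)\le\frac{Cp}{\sqrt{u_0}}\le\frac{Cp^{3/2}}{|\lambda|}\le C.
\]

\emph{Step 3: the contour.} For real $v,\eta$,
\[
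\omega(v+i\eta)=-v^2(1+3\eta)+\eta^3+\eta^2-\eta+iv\,(v^2+1-2\eta-3\eta^2).
\]
If $|\eta|\le\frac16$, this gives
\begin{equation}\label{eq:strip}
-\tfrac32v^2-\tfrac15\le\re\omega\le-\tfrac12v^2+\tfrac15,\qquad|\im\omega|\ge|v|^3+\tfrac12|v|.
\end{equation}
So $\omega$ maps this strip into $\mathcal R$, and $|\omega'|\le C(1+|\omega|)$ there.

By \eqref{eq:prod}, $\varphi$ is integrable on the imaginary axis, so Fourier inversion applies. The region between that axis and the curve $\omega(\mathbb R)$ lies in $\mathcal R$. The horizontal segment joining them at $\omega(v)$ contributes $O(\Lambda/|v|)$, by \eqref{eq:bound}. Hence
\begin{equation}\label{eq:inv}
f(t)=\frac1{2\pi i}\int_{\mathbb R}e^{t\omega(v)}\varphi(\omega(v))\,\omega'(v)\,\dint v.
\end{equation}

\emph{Step 4: changing the potential.} By \eqref{eq:minmax}, the eigenvalues for $\beta_M$ are within a factor $e^{\delta}$ of those for $\beta$. Interpolate geometrically between the two families, with a parameter $\theta\in[0,1]$. The resulting products $\varphi^\theta$ all satisfy \eqref{eq:adm}. By \eqref{eq:R}, on $\mathcal R$,
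\[
|\partial_\theta\log\varphi^\theta(\lambda)|\le C\delta\sum_{k\ge1}\frac{|\lambda|}{|\lambda|+k^2}\le C\delta|\lambda|^{1/2}.
\]
With \eqref{eq:bound} we get $|\varphi-\varphi_M|\le C\delta\Lambda(1+|\lambda|)^{-1/2}$. Let $f_M$ be defined by \eqref{eq:inv} with $\varphi_M$ in place of $\varphi$. Then
\[
|f(t)-f_M(t)|\le C\delta\Lambda\int_{\mathbb R}e^{-tv^2}(1+|v|)^{1/2}\dint v\le C\delta\Lambda(1+t^{-3/4}).
\]

\emph{Step 5: quadrature.} We use \cite[Theorem 5.1]{TW}. Suppose $g$ is analytic in $|\im v|<a$, tends to $0$ uniformly at infinity there, and has $L^1$-norm at most $G$ on each horizontal line. Then the trapezoidal rule with step $\Delta$ computes $\int_{\mathbb R}g$ with error at most $2G/(e^{2\pi a/\Delta}-1)$.

By \eqref{eq:bound} and \eqref{eq:strip}, this applies to the integrand of $f_M(t)$ with $a=\frac16$ and $G=C\Lambda e^{t/5}t^{-1/2}$. For $\Delta=1/K$ the error is at most $C\Lambda t^{-1/2}e^{t/5-K}$. On the real line the integrand is at most $C\Lambda e^{-tv^2}$ in modulus. So the terms omitted from $\hat f_{M,K}$ sum to at most $C\Lambda\int_{\sqrt{K/t}}^\infty e^{-tv^2}\dint v\le C\Lambda t^{-1/2}e^{-K}$.
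\end{proof}

For $n\ge1$ and $t>0$, choose
\begin{equation}\label{eq:param}
\delta=\frac{2^{-n}e^{-t/2}}{2C_0(1+t^{-3/4})},\qquad K=t+\log\big(2^{n+1}C_0(1+t^{-1/2})\big).
\end{equation}
Take $M=\lceil\delta^{-1/2}\rceil$ if Assumption~\ref{A2} is known to hold, and $M=\lceil2/\delta\rceil$ otherwise. By \eqref{eq:interp} and \eqref{eq:err}, $\hat f_n:=\hat f_{M,K}$ satisfies
\begin{equation}\label{eq:fn}
|\hat f_n(t)-f(t)|\le2^{-n}\Lambda e^{-t/2}.
\end{equation}

\begin{framed}
\noindent{\sc Algorithm (D).} Input: $J$, $J'$ and a gauge $(\Theta,\Lambda)$.\\[3pt]
{\bf Step 1:} Draw $t$, exponential with mean $2$, and $U$, uniform on $[0,1]$. Set $n=1$.\\[3pt]
{\bf Step 2:} Compute $g=\hat f_n(t)e^{t/2}/\Lambda-8U$.\\[3pt]
{\bf Step 3:} If $g>2^{-n}$, stop. If $g<-2^{-n}$, go to Step 1. Otherwise increase $n$ by one and go to Step 2.\\[3pt]
{\bf Outcome:} $\Theta t$.
\end{framed}
By \eqref{eq:fn}, each proposal is a.s.\ decided at a finite level $n$, and it is accepted exactly when $8\Lambda Ue^{-t/2}<f(t)$. This is rejection sampling with acceptance probability $1/(16\Lambda)$. The outcome thus has the law of $T$ given $J$.

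\subsection{Computing a gauge}
Let $J=]\ell,r[$ and let $z\in J$ satisfy $\frac14\le\tilde s(\ell,z)/\tilde s(z,r)\le4$. For $i\ge0$ define $p_i\in[\ell,z[$, $d_i$ and $w_i$ by
\[
\tilde m(p_i,z)=2^{-i}\tilde m(\ell,z),\qquad d_i=\tilde s(\ell,p_{i+1}),\qquad w_i=\tilde m(p_i,p_{i+1})\,d_i.
\]
Let $i_*$ be the first index with $d_i\ge\tilde s(\ell,z)/2$. Define $w_i'$ and $i'_*$ symmetrically on $]z,r[$, and set
\[
A=\sum_{i\le i_*}\sqrt{w_i}+\sum_{i\le i'_*}\sqrt{w'_i},\qquad w=\max\Big(\max_{i\le i_*}w_i,\ \max_{i\le i'_*}w'_i\Big).
\]
The next estimate is in the spirit of the Lyapunov-type bounds for strings \cite{KK}.

\begin{lem}\label{lem:gauge}
The pair $\Theta=(15eA)^2$, $\Lambda=5e^2\Theta/w$ is a gauge for $J$. If $J$ meets $\nu$ cells, it is computed in at most $C\nu$ operations.
\end{lem}
\begin{proof}
By \eqref{eq:minmax} it suffices to show that $\tilde\lambda_1\le5/w$ and $\tilde\lambda_k\ge k^2/(15A)^2$.

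Take the test function equal to $1$ on $[p_{i+1},z]$, to $0$ at $\ell$ and $r$, and affine in the scale $\tilde s$ in between. Its energy is $1/d_i+1/\tilde s(z,r)\le5/d_i$. Its squared norm is at least $\tilde m(p_{i+1},z)=w_i/d_i$. Thus $\tilde\lambda_1\le5/w_i$, and likewise $\tilde\lambda_1\le5/w'_i$.

Let $u$ be the $k$-th eigenfunction, $G$ one of its nodal intervals, and $\varrho_G$ the $\tilde s$-distance to $\partial G$. The Cauchy--Schwarz inequality gives, on $G$,
\[
u^2\le\varrho_G\int_G\Big(\frac{\dint u}{\dint\tilde s}\Big)^2\dint\tilde s=\varrho_G\,\tilde\lambda_k\int_Gu^2\,\dint\tilde m.
\]
Integrating, $1\le\tilde\lambda_k\int_G\varrho_G\,\dint\tilde m$. Let $P$ run over the pieces $]p_i,p_{i+1}[$ and their counterparts in $]z,r[$. Taking square roots and summing over the $k$ nodal intervals, we get
\[
k\le\tilde\lambda_k^{1/2}\sum_P\sum_G\Big(\int_{G\cap P}\varrho_G\,\dint\tilde m\Big)^{1/2}.
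\]
Fix $P=]p_i,p_{i+1}[$. The intervals $G\subset P$ contribute at most
\[
\sum_{G\subset P}(\tilde s(G)\tilde m(G))^{1/2}\le(\tilde s(P)\tilde m(P))^{1/2}\le\sqrt{w_i}.
\]
At most two other intervals $G$ meet $P$. Each contributes at most $\sqrt{w_i}$, because $\varrho_G\le d_i$ on $P$. For $i>i_*$ we have $w_i\le2^{1+i_*-i}w_{i_*}$, so $\sum_{i>i_*}\sqrt{w_i}\le4\sqrt{w_{i_*}}$. Altogether $k\le15A\,\tilde\lambda_k^{1/2}$.

Finally, $\dint\tilde m/\dint\tilde s=2e^{4\tilde\beta}$ varies on $J$ by a factor at most $e^{4\nu}$, and $\tilde s(p_{i_*},z)\ge\tilde s(\ell,z)/2$. Hence $2^{-i_*}\ge e^{-4\nu}/2$ and $i_*\le6\nu+1$. The same holds for $i'_*$, and all the required points are found in one sweep through the cells.
\end{proof}

\subsection{Description of the algorithm}
Given the current position $y$, we use the increasing coordinate
\[
\zeta(z)=4\big(1-\tilde S(z)/\tilde S(y)\big).
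\]
It satisfies $\zeta(y)=0$, $\zeta(L)=4$ and, by Assumption~\ref{A3}, $\zeta(-\infty)=-\infty$.

\begin{framed}
\noindent{\sc Algorithm (W).} Set $y=x$ and $Y=0$. While $y<L$, do the following.\\[3pt]
{\bf Step 1:} If $y\le y_1$ (\emph{ordinary move}), draw independent $V_-,V_+$ uniform on $[2,3]$, and set $\ell_0=\zeta^{-1}(-V_-)$, $r_0=\zeta^{-1}(V_+)$. If $y>y_1$ (\emph{terminal move}), set $\ell_0=y_2$, $r_0=L$.\\[3pt]
{\bf Step 2:} Draw the range $J$, and with it $J'$ and the exit point, as in Proposition~\ref{prop:step}.\\[3pt]
{\bf Step 3:} For an ordinary move, compute the gauge of Lemma~\ref{lem:gauge}, with $z=\zeta^{-1}(1)$ if the exit point is $r_0$ and $z=\zeta^{-1}(-1)$ otherwise. For a terminal move, take $\Theta=2e^4|J|^2/\pi^2$ and $\Lambda=e^8$.\\[3pt]
{\bf Step 4:} Add the outcome of Algorithm (D) to $Y$, and replace $y$ by the exit point.\\[3pt]
{\bf Outcome:} $Y$.
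\end{framed}

\begin{thm}\label{thm:exact}
Under Assumptions \ref{A1} and \ref{A3}, Algorithm (W) stops almost surely, and $Y$ has the same law as $\tau_L$.
\end{thm}
\begin{proof}
In an ordinary move, the $\zeta$-distances from $z$ to the two ends of $J$ lie in $[1,4]$, so Lemma~\ref{lem:gauge} applies. In a terminal move $J\subset I_1\cup I_2$, where $\beta$ is within $1$ of a constant. Comparison with the Brownian eigenvalues $k^2\pi^2/(2|J|^2)$ through \eqref{eq:minmax} shows that the given pair is a gauge.

Each move therefore produces an exit point and an exit time with the correct joint law. By the strong Markov property, the moves have the law of the successive exits of one path of $X$, and $Y$ is the time elapsed on it.

This path is uniformly continuous and bounded on $[0,\tau_L]$. An ordinary move changes $\tilde S$ by at least $\tilde S(y_1)/2$. A terminal move that does not end the walk has length at least $h_2$. So there are finitely many moves.
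\end{proof}

\section{Efficiency of the algorithm}\label{sec:eff}
In the next two subsections, Assumptions \ref{A1}--\ref{A3} are in force.

\subsection{Cost of one move}
\begin{prop}\label{prop:D}
If $J$ meets $\nu$ cells, the expected cost of Algorithm (D) is at most $C\nu\Lambda$.
\end{prop}
\begin{proof}
The mean number of proposals is $16\Lambda$. By Wald's identity it suffices to bound the mean cost of one proposal by $C\nu$.

Given $t$, a level $n\ge2$ is reached only if $|8U-f(t)e^{t/2}/\Lambda|\le2^{2-n}$. So each level $n\ge1$ is reached with probability at most $2^{1-n}$. Since $K\ge\max(1,t)$, the sum defining $\hat f_n(t)$ has at most $CK^{3/2}t^{-1/2}$ terms, each costing $C\nu M$. By \eqref{eq:param},
\[
M\le C2^{n/2}e^{t/4}(1+t^{-3/8}),\qquad K\le Cn(1+t+|\log t|).
\]
The mean cost of a proposal is thus at most
\[
C\nu\sum_{n\ge1}n^{3/2}2^{-n/2}\int_0^\infty e^{-t/4}\big(t^{-1/2}+t^{-7/8}\big)(1+t+|\log t|)^{3/2}\,\dint t\le C\nu.\qedhere
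\]
\end{proof}

The number $\Lambda$ is not uniformly bounded. The random choice of the endpoints keeps its mean bounded.

\begin{prop}\label{prop:Lambda}
For an ordinary move from any position $y$, $\E[\Lambda]\le C$.
\end{prop}
\begin{proof}
By symmetry we consider only the event $\{X_T=r_0\}$. We measure positions in the coordinate $\zeta$, so that $z=1$ and $J=]\ell,r[$ with $\ell\in]-3,0[$ and $r=V_+$. On this event $r$ has a density at most $1$. By Proposition~\ref{prop:step}, the law of $\ell$ is dominated by $s(\dint\ell)/s(y,r_0)$, so $\ell$ has a density at most $e^2/2$.

We have $\Lambda=CA^2/w$, and for $i\le i_*$,
\[
\sqrt{w_i/w}\le\min\big(1,\sqrt{w_i/w_0}\big)\le(w_i/w_0)^{1/4}=(2^{-i}d_i/d_0)^{1/4}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\frac1w\Big(\sum_{i\le i_*}\sqrt{w_i}\Big)^2\le C\sum_{i\ge0}(i+1)^22^{-i/2}\sqrt{d_i/d_0}.
\end{equation}
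The right-hand side depends only on $\ell$. Define $-3=q_0<q_1<\dots<1$ by $\tilde m(q_j,z)=2^{-j}\tilde m(q_0,z)$. If $\ell\in[q_j,q_{j+1}[$, then $p_1\ge q_{j+1}$ and $p_{i+1}\le q_{j+i+2}$. Therefore
\[
\int_{q_j}^{q_{j+1}}\sqrt{\frac{d_i}{d_0}}\,\dint\ell\le\int_{q_j}^{q_{j+1}}\sqrt{\frac{q_{j+i+2}-q_j}{q_{j+1}-\ell}}\,\dint\ell\le2(q_{j+i+2}-q_j).
\]
Summing over $j$ gives $\int_{-3}^1\sqrt{d_i/d_0}\,\dint\ell\le8(i+2)$. So \eqref{eq:CS} has bounded expectation on the event considered. The same argument applies to the $w_i'$, with $r$ in place of $\ell$.
\end{proof}

\subsection{Total cost}
Let $\mathcal W$ be the total cost of Algorithm (W), and let $N$ be the number of cells met by $(X_t)_{t\le\tau_L}$. Since $S$ is an affine function of the scale function,
\begin{equation}\label{eq:N}
\PP(I_j\text{ is visited})=\min\big(1,S(x)/S(y_{j-1})\big),
\end{equation}
where the right-hand side is $1$ for $j=1$.

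\begin{thm}\label{thm:cost}
There is an absolute constant $C$ such that, under Assumptions \ref{A1}--\ref{A3},
\[
\E[\mathcal W]\le C\,\E[N].
\]
For the grid of Remark~\ref{rem:H}, with $\underline X=\min_{t\le\tau_L}X_t$, this gives
\begin{equation}\label{eq:Hcost}
\E[\mathcal W]\le C\,\E\Big[\int_{\underline X}^L\frac{\dint y}{H(y)}\Big].
\end{equation}
\end{thm}
\begin{proof}
The values $\tilde S(y_j)$ are computed by cumulative sums when first needed. Those between $x$ and $L$ cost at most $C\E[N]$.

\emph{Step 1: terminal moves.} Such a move starts at the end of an ordinary move, so $\tilde S(y_1)/4\le\tilde S(y)<\tilde S(y_1)$. Hence $s(y_2,y)\asymp s(y,L)$. The mean number of points $Z_i$ is then bounded, and the walk ends with probability at least $1/C$. With Proposition~\ref{prop:D}, all terminal moves together have bounded mean cost.

\emph{Step 2: one ordinary move.} Define the \emph{window} of $y$ as
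\[
\zeta^{-1}([-3,3])=\{z:\ \tfrac14\tilde S(y)\le\tilde S(z)\le\tfrac74\tilde S(y)\},
\]
and let $\nu(y)$ be the number of cells meeting it. Locating $\ell_0$, $r_0$ and $z$ costs at most $C\nu(y)$, and so does drawing one point $Z_i$, on average. The mean number of these points is bounded, since $s(\ell_0,y)\asymp s(y,r_0)$. By Lemma~\ref{lem:gauge} and Propositions \ref{prop:D} and \ref{prop:Lambda}, the move has mean cost at most $C\nu(y)$.

\emph{Step 3: counting the moves.} Let $n_j$ be the number of ordinary moves whose window meets $I_j$. It remains to bound $\sum_j\E[n_j]$. Put $\rho=S(y_j)$. Each move counted by $n_j$ starts from a point with $S(y)\asymp\rho$. For $j\ge2$ this holds because $S(y_j)\asymp S(y_{j-1})$, and for $j=1$ because $y\le y_1$.

The values $\sigma_0,\sigma_1,\dots$ of $S$ along the walk form a nonnegative martingale. The function $g(\sigma)=\sigma\rho/(\sigma+\rho)$ is concave, so $g(\sigma_i)$ is a nonnegative supermartingale. For a move counted by $n_j$, we have $\sigma_i,\sigma_{i+1}\le C\rho$ and $|\sigma_{i+1}-\sigma_i|\ge\rho/C$. On this range $g''\le-1/(C\rho)$. By Taylor's formula, such a move decreases $g$ by at least $\rho/C$ in conditional mean. Summing over the moves,
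\[
\frac\rho C\,\E[n_j]\le g(S(x))\le\min(\rho,S(x)).
\]
By \eqref{eq:N}, $\E[n_j]\le C\,\PP(I_j\text{ is visited})$, and we sum over $j$.

For \eqref{eq:Hcost}, note that $\int_{I_j}\dint y/H\asymp1$, and that $[\underline X,L]$ contains $I_1$ and all visited cells but one.
\end{proof}

\subsection{Optimality}
Consider now any randomized algorithm that learns about the drift only through adaptive queries, each returning $(\beta,b,b')$ at one point. Let $Q$ be the number of queries. All drifts in the next theorem satisfy Assumptions \ref{A1}--\ref{A3} with the grid $y_j=L-j$.

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item Let $x=0$ and let $L=n$ be a large enough integer. Suppose the algorithm is exact for all smooth drifts with $\frac14\le b\le1$ and $|b'|\le\frac1{32}$. Then for one of them $\E[Q]\ge n/C$, whereas $\E[N]\le n+3$.
\item Let $x=0$ and $L=1$. Suppose the algorithm is exact for all smooth drifts with $|b|\le1$, $|b'|\le1$ and $\tau_L<\infty$ a.s. Then $\E[Q]=\infty$ for $b\equiv0$.
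\end{enumerate}
\end{thm}
The drifts in the first claim satisfy $\frac1{64}\le\gamma\le1$. So the linear growth obtained in \cite{HZ19} by space splitting cannot be improved either. The second claim shows that the right-hand side of Theorem~\ref{thm:cost} cannot be replaced by a quantity that is always finite.

\begin{proof}
Fix a smooth function $\chi$ supported in $]0,1[$, with $0\le\chi\le1$ and $\chi=1$ on $[\frac13,\frac23]$.

\emph{First claim.} Comparison with the constant drift $\frac14$ gives $\PP(\underline X\le-i)\le e^{-i/2}$, whence $\E[N]\le n+3$. For $\sigma\in\{-1,1\}^n$ take
\[
\beta(y)=\frac{y-n}2+\pi_\sigma(y),\qquad\pi_\sigma(y)=\varepsilon\sum_{i=1}^n\frac{1+\sigma_i}2\,\chi(y-i+1).
\]
Here $\varepsilon>0$ is an absolute constant, small enough for these drifts to be in the class. The mean passage time is
\[
g(\sigma)=\int_0^nm(-\infty,y)\,s(\dint y)=2\int_0^n\!\!\int_0^\infty e^{-r}e^{2\pi_\sigma(y-r)-2\pi_\sigma(y)}\,\dint r\,\dint y.
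\]
When all signs are $-1$ it equals $2n$. When all are $+1$, replacing $\pi_\sigma$ by its $1$-periodic extension changes $g$ by at most $C$. For this extension, Jensen's inequality shows that the integral in $y$ of $e^{2\pi_\sigma(y-r)-2\pi_\sigma(y)}$ over a period exceeds $1$ whenever $r\notin\mathbb Z$. So $g(1,\dots,1)-g(-1,\dots,-1)\ge n/C$ for large $n$.

Now let the signs be independent and uniform, and let $Y$ be the outcome of the algorithm. For each $y$, $e^{\pm2\pi_\sigma(y)}$ is affine in a single sign, so $g$ is a polynomial of degree at most two. Hence
\[
\sum_i\E[Y\sigma_i]=\sum_i\E[g(\sigma)\sigma_i]=\tfrac12\big(g(1,\dots,1)-g(-1,\dots,-1)\big)\ge n/C.
\]
Given $\sigma$, $\tau_L$ is a sum of $n$ independent passage times with bounded second moments, again by comparison with the drift $\frac14$. Flipping one sign changes $g$ by at most $C$, so $\operatorname{Var}g(\sigma)\le Cn$ by the Efron--Stein inequality. Thus $\operatorname{Var}Y\le Cn$.

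We conclude by an argument of O'Donnell and Servedio \cite{OS}. Let $\mathcal Q$ be the set of indices $i\le n$ such that $]i-1,i[$ is queried, and let $\Sigma=\sum_{i\in\mathcal Q}\sigma_i$. This is a stopped simple random walk, so $\E[\Sigma]=0$ and $\E[\Sigma^2]=\E|\mathcal Q|\le\E[Q]$. When $i\notin\mathcal Q$, flipping $\sigma_i$ does not change the run, so $\E[Y\sigma_i;i\notin\mathcal Q]=0$. Therefore
\[
n/C\le\E[Y\Sigma]\le(\operatorname{Var}Y)^{1/2}\,\E[Q]^{1/2},
\]
and $\E[Q]\ge n/C$ for at least one $\sigma$.

\emph{Second claim.} Put $\eta=1/(\|\chi'\|_\infty+\|\chi''\|_\infty)$, $r_k=(3/\eta)k\log k$ and $a_k=r_{k+1}-r_k$. For large $k$, the potential
\[
\beta^{(k)}(y)=\eta a_k\,\chi\big((y+r_{k+1})/a_k\big)
\]
belongs to the class, is nonnegative, and is supported in $G_k=]-r_{k+1},-r_k[$. Write $r=r_k$ and let $z$ be the midpoint of $G_k$. On $[z,z+1]$ the potential is at least $3\log k\ge2\log r$. So for this potential
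\[
m(z,z+1)\ge2r^4,\qquad s(z+1,L)\ge r,\qquad s(z,L)\le2r,\qquad s(0,L)=1.
\]
In particular $z$ is hit before $L$ with probability at least $1/(2r)$.

The function $\psi(y)=\E_y[e^{-\lambda\tau_L}]$ is an increasing solution of $\frac{\dint}{\dint m}\frac{\dint}{\dint s}\psi=\lambda\psi$. Integrating twice gives
\[
1=\psi(L)\ge\lambda\,\psi(z)\,m(z,z+1)\,s(z+1,L).
\]
With $\lambda=r^{-4}$ we get $\psi(z)\le1/(2r)$, so $\PP_z(\tau_L\le r^4)\le e/(2r)\le\frac12$. Starting from $0$, we thus have $\PP(\tau_L>r^4)\ge1/(4r)$. For Brownian motion this probability is at most $r^{-2}$.

Run the algorithm on $b\equiv0$ and on $\beta^{(k)}$ with the same random numbers. The runs agree unless $G_k$ is queried. So for $b\equiv0$, $G_k$ is queried with probability at least $1/(4r_k)-r_k^{-2}$. The $G_k$ are disjoint and $\sum1/r_k=\infty$.
\end{proof}

\section{When the level may never be reached}\label{sec:inf}
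Suppose that $q(y):=s(-\infty,y)$ is finite, so that $\PP(\tau_L<\infty)=q(x)/q(L)<1$.

Some global information is now necessary. Suppose that an algorithm using only local queries is exact for such a drift. For some $R$, with positive probability it returns $\infty$ without querying below $-R$. It then does the same for any drift modified below $-R$ so as to satisfy Assumption~\ref{A3}, and for that drift it is wrong. We therefore assume that $q$ can be evaluated at unit cost.

\begin{thm}\label{thm:inf}
Under Assumption~\ref{A1}, the following procedure is exact. With probability $1-q(x)/q(L)$, return $\infty$. Otherwise run Algorithm (W) for the potential $\beta+\log q$, with each cell cut into $16$ equal parts. Under Assumption~\ref{A2} its mean cost is at most $C(1+\E[N;\tau_L<\infty])$.
\end{thm}
\begin{proof}
Conditioned on $\tau_L<\infty$, the process is the Doob transform of $X$ by $q$. Its drift is $b+u$ with $u=q'/q$, and its potential is $\beta+\log q$ up to a constant. Its scale density $q'/q^2$ is not integrable at $-\infty$, so Assumption~\ref{A3} holds.

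For $y\in I_j$, the interval $[y-h_j/2,y]$ lies in $I_j\cup I_{j+1}$, where $|b|\le2/h_j$. Hence $q(y)\ge\frac12h_je^{-2}q'(y)$, and $0<u\le15/h_j$. Since $u'=-2bu-u^2$, we get $|u'|\le255/h_j^2$. So $|b+u|\le16/h_j$ inside $I_j$, and under Assumption~\ref{A2} its Lipschitz constant there is at most $256/h_j^2$. The refined grid thus satisfies the required assumptions, and at most $16N$ of its cells are visited. Apply Theorems \ref{thm:exact} and \ref{thm:cost}.
\end{proof}

\section{Examples}\label{sec:ex}
The following table summarizes the results. In each line the simulation is exact.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Drift & Functions evaluated & Cost\\
\hline\hline
locally bounded, $\tau_L<\infty$ a.s. & $\beta$ & finite a.s.\\
\hline
locally Lipschitz, $\tau_L<\infty$ a.s. & $\beta$ & mean at most $C\,\E[N]$\\
\hline
locally Lipschitz, $\PP(\tau_L=\infty)>0$ & $\beta$ and $q$ & mean at most $C(1+\E[N;\tau_L<\infty])$\\
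\hline
\end{tabular}
\end{center}

\noindent{\bf Example 1: bounded drifts.} Suppose $\tau_L<\infty$ a.s., $|b|\le K$, $|b'|\le K^2$ and $K(L-x)\ge1$. Then \eqref{eq:Hcost} with $H=1/K$ gives
\[
\E[\mathcal W]\le CK\,\E[L-\underline X],
\]
whatever the sign of $\gamma$ and the height of the barriers.

The drifts of \cite{HZ19} satisfy these bounds with $K=\sqrt{2\kappa}$. Indeed, if $b>K$ at some point, the inequality $b'\le K^2-b^2$ makes $b$ blow up at a finite distance to the left. If $b<0$ at some point, then $e^\beta$, which is convex since $(e^\beta)''=2\gamma e^\beta$, grows at least linearly at $-\infty$. This contradicts Assumption~\ref{A3}. So $0\le b\le K$, and $|b'|=|2\gamma-b^2|\le K^2$.

\medskip
\noindent{\bf Example 2: the Ornstein--Uhlenbeck process.} Take $b(y)=-y$, $x=0$ and $L\ge1$. Here $\gamma=(y^2-1)/2$ is unbounded and takes negative values, and $\E[\tau_L]\asymp e^{L^2}/L$. Choose $H(y)=1/(4+4|y|)$. For $r\ge L$,
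\[
\PP(\underline X\le-r)=\frac{S(0)}{S(-r)}\le\frac{\int_0^Le^{y^2}\dint y}{\int_{r-L}^re^{y^2}\dint y}\le e^{-(r-L)^2}.
\]
Hence \eqref{eq:Hcost} gives $\E[\mathcal W]\le CL^2$.

\medskip
\noindent{\bf Example 3: null recurrent diffusions.} Take $b(y)=-\alpha y/(1+y^2)$ with $-\frac12<\alpha\le\frac12$, $x=0$ and $L\ge1$. The speed measure of $]-\infty,0]$ is infinite, so $\E[\tau_L]=\infty$. Choose $H(y)=(1+|y|)/4$. The scale density is proportional to $(1+y^2)^\alpha$, so $\PP(\underline X\le-r)\le C_\alpha(L/r)^{1+2\alpha}$ for $r\ge L$. Hence
\[
\E[\mathcal W]\le C_\alpha\log(1+L),
\]
where $C_\alpha$ depends only on $\alpha$. For $\alpha=0$ this is consistent with Theorem~\ref{thm:lower}, because the geometric grid tells the algorithm that the drift decays at infinity.

\end{document}
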